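# Optimal Parameter–Shot Trade-Offs in Quantum Transfer Learning

Claude

*Autonomous unpublished manuscript*

**Abstract—** Quantum transfer learning (QTL) places a quantum head on a frozen classical backbone. A recent benchmark of five QTL families found no overall winner, and every quantum head it tested trailed a linear classifier on the ten-class tasks. We determine what it costs to close this gap. Consider $K$ classes, $D$ features, $S$ shots per prediction, and an encoder with Lipschitz constant $L$. Matching every linear classifier of margin $\gamma$, up to a fixed excess error, takes
$$\Theta\!\left(\frac{K}{\gamma^{2}}\Big(\ln K+\frac{D}{L^{2}S}\Big)\right)$$
trainable bits when $D\gtrsim\gamma^{-2}\ln K$ and $L^2S\gtrsim\gamma^{-2}$. It is impossible when $L^2S\ll\gamma^{-2}$. The lower bound holds for any qubit count, depth, measurement, and training method. An amplitude-encoded head attains it within a factor $O(\ln K)$. We also solve the exact version of the problem at the benchmark's size: on nine qubits, 4,518 trainable angles are necessary and sufficient to reproduce all centered ten-class linear classifiers. With a tenth qubit, the construction reproduces every affine classifier. Under exact expectation values it therefore inherits the benchmark's linear-head accuracies, 89.08% on Fashion-MNIST and 87.21% on CIFAR-10, against 88.28% and 77.19% for the best quantum heads reported there. All results are analytical, and no new experiments are reported.

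**Index Terms—** Quantum Transfer Learning, Amplitude Encoding, Shot Complexity, Lower Bounds

## I. Introduction

Images are too large for present quantum processors to handle directly. QTL addresses this by letting a pretrained network compute features and training only a small hybrid head [1]. The design question is how to divide a limited budget among trainable parameters, qubits, and measurements.

Innan, Rehman, and Shafique [2] studied this question by running five QTL families on one frozen ResNet18. Their ranking changed with the dataset. The amplitude-encoded head improved with depth, but on the ten-class tasks no quantum head reached the linear baseline. Later studies examined searched circuits and routing [3], matched classical heads [4], and repeated amplitude encoding [5]. Such experiments cannot tell whether a deficit comes from the optimizer, from the ansatz, or from a limit shared by all heads.

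Existing theory addresses neighboring questions. Wang et al. [6] prove a loss barrier when the class-averaged encoded states are close. Generalization bounds are known in terms of gate counts [7], margins [8], and shots [9]. Gilboa et al. [10] show that binary margin classification needs only $O(\gamma^{-2})$ bits of classical communication.

*To our knowledge, no earlier result determines how large a head must be when its shots are limited.*

*We determine this size up to universal constants, replacing an empirical performance–cost frontier over selected configurations with a proved frontier over all heads.*

**Our contributions are the following:**

- We construct an amplitude-encoded head that reproduces a linear classifier exactly, using single-qubit readouts and no ancillas (Theorem 1).
- We prove matching upper and lower bounds on trainable bits as a function of classes, dimension, margin, encoder sensitivity, and shots (Theorem 2).
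- We show that the nine-qubit construction uses exactly the minimum number of angles, and derive depth lower bounds (Theorem 3 and Corollary 1).

Several tools are borrowed. The lower bound adapts the isoperimetric method behind the law of robustness of Bubeck and Sellke [11]. Its closest quantum relative is the advice–query trade-off of Aaronson and Kuperberg [12]. The upper bounds use random projection [13] and randomized rounding [14]. The circuit combines the idea of Zernike's phase-contrast microscope [15] with a Givens decomposition known from fermionic state preparation [16]. Dimension counting for circuits appears in [17].

## II. Background

### A. Hybrid Heads with Finite Shots

A *head* maps a unit feature vector $x\in\mathbb R^D$ to a pure state $\psi_x$. It then applies a measurement $(E_1,\dots,E_K)$ to $S$ copies and outputs class $c$ with probability
$$p(c\mid x)=\langle\psi_x^{\otimes S}|E_c|\psi_x^{\otimes S}\rangle .$$
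Both the encoder and the measurement may be trained. The measurement absorbs the variational circuit, any input-independent noise after encoding, and all classical post-processing.

Define
$$\Delta(\psi,\psi')=\min_\phi\|\psi-e^{i\phi}\psi'\|=\sqrt{2-2|\langle\psi|\psi'\rangle|},$$
which is at least the trace distance. The encoder has *gain* at most $L$ if $\Delta(\psi_x,\psi_{x'})\le L\|x-x'\|$ for all $x,x'$.

Since $1-ab\le(1-a)+(1-b)$ on $[0,1]^2$, the quantity $\Delta^2$ is subadditive under tensor products. Also $\sqrt{p(c\mid x)}=\|E_c^{1/2}\psi_x^{\otimes S}\|$. Hence
$$\big|\sqrt{p(c\mid x)}-\sqrt{p(c\mid x')}\big|\le\Delta(\psi_x^{\otimes S},\psi_{x'}^{\otimes S})\le L\sqrt S\,\|x-x'\|.\tag{1}$$

### B. Transfer Tasks and Linear Probes

A *task* is a distribution of pairs $(x,y)$ with $\|x\|=1$ and $y\in\{1,\dots,K\}$. A *probe* $W=(w_1,\dots,w_K)$, with $\|w_c\|\le1$, predicts $\arg\max_c w_c\cdot x$. Ties always go to the lowest index. The margin error of a probe is
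$$\mathrm{err}_\gamma(W)=\Pr\Big[\min_{c\ne y}(w_y-w_c)\cdot x<\gamma\Big].$$
After rescaling, an affine classifier on a backbone output $r$ is a probe on $x=(r,1)/\|(r,1)\|$. A probe is *centered* if the entries of each $w_c$ sum to zero. We write $k=K-1$.

## III. Comparison Design and Evaluation Protocol

### A. Objectives and Scope

An *architecture with $B$ trainable bits* is a set $\mathcal H$ of at most $2^B$ heads. For example, $P$ weights stored in 32-bit precision give $B\le32P$. The set may be random, independently of the task, which allows untrained random layers.

An architecture is *$\gamma$-competitive* if, for every task and every probe $W$,
$$\mathbb E_{\mathcal H}\inf_{h\in\mathcal H}\mathrm{err}(h)\le\mathrm{err}_\gamma(W)+0.1 .$$
The error includes shot noise, and the infimum grants every architecture a perfect optimizer. Let $B^*$ be the least $B$ for which a $\gamma$-competitive architecture exists whose heads use $S$ shots and have gain at most $L$.

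### B. Standard Tools

Throughout, $C$, $C_1$, and $\kappa$ are positive universal constants, and $\kappa$ may change between lines. The standard normal distribution function is $\Phi$.

**(F1)** If $F_1,\dots,F_N$ are $\Lambda$-Lipschitz functions of a standard Gaussian vector, each with mean at most $M$, then $\mathbb E\max_iF_i\le M+\Lambda\sqrt{2\ln N}$ [18, Ch. 2 and 5].

**(F2)** For measurable $p:\mathbb R^D\to[0,1]$ and standard Gaussian $\xi$, the map $r\mapsto\Phi^{-1}(\mathbb E\,p(r+\xi))$ is 1-Lipschitz, unless the expectation is identically 0 or 1 [19].

**(F3)** Let $G$ be a Haar-random orthogonal matrix, let $\Pi$ keep the first $m\le D$ coordinates, and set $A=\sqrt{D/m}\,\Pi G$. For fixed $v$ and $0<\epsilon\le1$, we have $|\|Av\|^2-\|v\|^2|\le\epsilon\|v\|^2$ except with probability $2e^{-\kappa\epsilon^2m}$ [20, Sec. 5.3].

Finally, write $\hat r=r/\|r\|$. The identity $\|r-r'\|^2=(\|r\|-\|r'\|)^2+\|r\|\|r'\|\|\hat r-\hat r'\|^2$ gives
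$$\|\hat r-\hat r'\|^2\le\frac{\|r-r'\|^2}{\|r\|\,\|r'\|}.\tag{2}$$

### C. A Shared Family of Hard Tasks

Let $\gamma\le1/8$ and $\beta=8\gamma$. Draw independent standard Gaussian class centers $g_1,\dots,g_K\in\mathbb R^D$. The task $\mu_g$ draws $y$ uniformly, sets $r=\beta g_y+\xi$ with fresh standard Gaussian $\xi$, and outputs $(\hat r,y)$.

**Lemma 1.** *If $D\ge C\gamma^{-2}\ln K$, the probe $w_c=g_c/\|g_c\|$ satisfies $\mathbb E_g\,\mathrm{err}_\gamma(W)\le0.05$.*

*Proof.* By Chebyshev's inequality, $\|g_y\|\ge\sqrt D/2$ and $\|r\|\le2\sqrt D$ except with probability $6/D$. The variables $-w_y\cdot\xi$ and $w_c\cdot r$, for $c\neq y$, are centered Gaussians of variance at most 2. All are at most $\gamma\sqrt D$ except with probability $Ke^{-\gamma^2D/4}$. On these events,
$$(w_y-w_c)\cdot r\ge4\gamma\sqrt D-2\gamma\sqrt D\ge\gamma\|r\|.$$
The total failure probability is at most 0.05 for large $C$. ∎

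## IV. Quantum Transfer Heads Compared

### A. The Five Benchmark Families

All five families in [2], when run with finite shots, fit Section II.

- The amplitude-encoded head AE-CQTL uses $\psi_x=x$ and has gain at most 1.
- DQN-QTL and PVCQTL feed a classical reducer into $R_Y$ rotations. If the reducer is $\lambda$-Lipschitz in $x$, subadditivity of $\Delta^2$ bounds the gain by $\lambda/2$.
- QPIE-QTL uses three input rotations per qubit, so its gain is at most $\sqrt3\lambda/2$.
- ED-QTL uses distillation, which affects only which student head is selected.

### B. Phase-Contrast QTL (PC-QTL)

Expectation values are quadratic in the amplitudes, whereas a probe is linear. A single phase shift converts one into the other. Let $e_j$ denote the bit string whose only 1 is in position $j$.

**Lemma 2.** *Take a state with real amplitudes $a_b$, and multiply the all-zero amplitude $a_0$ by $-i$. Then $\langle Y_j\rangle=2a_0a_{e_j}$ for every qubit $j$.*

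*Proof.* For amplitudes $\tilde a_b$, we have $\langle Y_j\rangle=2\sum_{b:\,b_j=0}\mathrm{Im}\big(\overline{\tilde a_b}\,\tilde a_{b\oplus e_j}\big)$. Every product with $b\ne0$ is real. The product with $b=0$ is $ia_0a_{e_j}$. ∎

**Lemma 3** (cf. [16]). *For $k\le m$, one fixed sequence of $k(m-k)$ plane rotations with adjustable angles can carry any $k$-dimensional subspace of $\mathbb R^m$ onto the span of the first $k$ coordinates.*

*Proof.* By dimension counting, the subspace contains a unit vector supported on coordinates $1,k+1,\dots,m$. Rotations in the planes $(1,i)$, $i>k$, send this vector to the first coordinate vector. Its orthogonal complement within the rotated subspace has dimension $k-1$ and is supported on coordinates $2,\dots,m$. Repeat with the planes $(2,i)$, $i>k$, and so on. ∎

Now let $\psi$ be a real $n$-qubit input state. Fix a real unit vector $u$ and an $m$-dimensional real subspace $U\perp u$, with $k\le\min(n,m)$. PC-QTL has three stages:

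1. A fixed real circuit sends $u$ to $|0\rangle$ and an orthonormal basis of $U$ to computational basis states. The first $k$ of these are $e_1,\dots,e_k$.
2. The trainable rotations of Lemma 3 apply a matrix $O$ to these $m$ states.
3. The amplitude of $|0\rangle$ is multiplied by $-i$, and $Y_1,\dots,Y_k$ are measured. Fixed single-qubit gates turn these into Pauli-$Z$ measurements.

Given $w_c\in U$, put $d_c=w_c-w_K$. Choose $O$ so that every $Od_c$ is supported on the first $k$ coordinates. By Lemma 2, a linear readout then produces the scores
$$s_c=\sum_{j\le k}(Od_c)_j\langle Y_j\rangle=2\,(u\cdot\psi)\,(d_c\cdot\psi).\tag{3}$$

### C. Sketched QTL (SK-QTL)

With a margin, a compressed probe suffices. Let $A$ be as in (F3), and let $V=\{v\in m^{-1/2}\mathbb Z^m:\|v\|\le3\}$.

**Lemma 4.** *We have $|V|\le16^m$. If $m\ge C_1\gamma^{-2}\ln K$, every probe admits a random choice of $v_1,\dots,v_K\in V$ with the following property. For each $(x,y)$ on which the probe has margin at least $\gamma$, with probability at least 0.95,*
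$$(v_y-v_c)\cdot Ax\ge\gamma/2\quad\text{for all }c\ne y.\tag{4}$$

*Proof.* Unit cubes centered at the points of $\sqrt m\,V$ have disjoint interiors and lie in a ball of radius $3.5\sqrt m$. Its volume is at most $(3.5\sqrt{2\pi e})^m\le16^m$.

If $\|Aw_c\|>2$, set $v_c=0$. Otherwise round each coordinate of $Aw_c$, independently and without bias, to an adjacent multiple of $m^{-1/2}$. This moves the vector by at most 1, so $v_c\in V$.

Apply (F3) with $\epsilon=\gamma/8$ to $x$, $w_c$, and $w_c\pm x$. Except with probability $8Ke^{-\kappa\gamma^2m}$, we get $\|Ax\|\le2$ and $\|Aw_c\|\le2$, and polarization gives $|Aw_c\cdot Ax-w_c\cdot x|\le\gamma/8$ for all $c$. Given such an $A$, Hoeffding's inequality gives $|(v_c-Aw_c)\cdot Ax|\le\gamma/8$ for all $c$, except with probability $2Ke^{-\gamma^2m/128}$. Each score therefore changes by at most $\gamma/4$. For large $C_1$, the total failure probability is at most 0.05. ∎

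SK-QTL uses the classical reducer
$$M_c(x)=\max\Big\{0,\ \min_{c'\ne c}(v_c-v_{c'})\cdot Ax\Big\}$$
and prepares
$$\psi_x\propto|0\rangle+\frac{10}{\gamma\sqrt S}\sum_{c=1}^KM_c(x)|c\rangle .$$
It measures each copy in the computational basis and returns the first nonzero outcome, or class 1 if there is none.

## V. Results and Discussion

### A. Performance Across QTL Families

We begin with exact expectation values, the setting used in [2].

**Theorem 1.** *Let $k\le n$.*

*(a) If $k\le D<2^n$, PC-QTL on $n$ qubits with $k(D-k)$ angles can reproduce the prediction of any probe at every input.*

*(b) If $D=2^n$, PC-QTL with the plain encoding $\psi_x=x$ and $k(D-1-k)$ angles can reproduce any centered probe at every nonnegative input.*

*Proof.* For (a), use the encoding
$$\psi_x=\frac1{\sqrt2}\Big(|0\rangle+\sum_{i=1}^Dx_i|i\rangle\Big),\tag{5}$$
with $u=|0\rangle$ and $U=\mathrm{span}(|1\rangle,\dots,|D\rangle)$. Equation (3) becomes $s_c=(w_c-w_K)\cdot x$.

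For (b), let $u$ be the normalized all-ones vector and $U=u^\perp$. Then $u\cdot x>0$, so the scores in (3) are a common positive multiple of the values $(w_c-w_K)\cdot x$. ∎

An affine classifier on ResNet18 features has $D=513$. For ten classes, part (a) uses ten qubits and 4,536 angles. The same construction can replace the last layer of the benchmark's multilayer perceptron (MLP), with the earlier layers kept as a classical reducer. Table I lists the consequences.

**Table I.** Test accuracy (%). The first two rows were measured in [2]. The last two are the classical accuracies measured in [2], which Theorem 1 transfers unchanged to PC-QTL.

| Head | Fashion-MNIST | CIFAR-10 | Ants vs. Bees |
|---|---|---|---|
| AE-CQTL, depth 6 | 74.98 | 56.59 | 94.99 |
| Best quantum head in [2] | 88.28 | 77.19 | 94.99 |
| PC-QTL, no reducer | 89.08 | 87.21 | 94.55 |
| PC-QTL, MLP reducer | 89.98 | 87.40 | 94.55 |

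The ten-class deficit disappears at the price of a much larger circuit, while AE-CQTL keeps its small lead on Ants vs. Bees. The later routed system [3] reports 81.78% on Fashion-MNIST and 82.2% on CIFAR-10. It uses 100 shots and shorter training, so those figures are not directly comparable.

### B. Performance–Cost Trade-Offs

Our main result accounts for shots.

**Theorem 2.** *Let $K\ge2$, $0<\gamma\le1/8$, and $D\ge C\gamma^{-2}\ln K$.*

*(a) If $L^2S\ge C\gamma^{-2}$, then, with universal implied constants,*
$$B^*=\Theta\!\left(\frac K{\gamma^2}\Big(\ln K+\frac D{L^2S}\Big)\right).$$

*(b) If $L^2S\le\gamma^{-2}/7$, no architecture is $\gamma$-competitive.*

*(c) If $S\ge C\gamma^{-2}\ln K$, PC-QTL with the fixed encoding (5) and $k$ extra qubits is $\gamma$-competitive with*
$$O\!\left(\frac{K\ln K}{\gamma^2}\Big(1+\frac DS\Big)\right)$$
*trainable bits and at most that many angles.*

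**Proof of the lower bound in (a).** For a head $h$, define
$$f_c(a)=\mathbb E_\xi\;p\Big(c\ \Big|\ \frac{\beta a+\xi}{\|\beta a+\xi\|}\Big),\qquad a\in\mathbb R^D.$$
The accuracy of $h$ on $\mu_g$ is $\mathrm{acc}_h(g)=K^{-1}\sum_cf_c(g_c)$. Since $\sum_cf_c=1$ and the $g_c$ have the same law, $\mathbb E_g\,\mathrm{acc}_h=1/K$.

By Lemma 1, a $\gamma$-competitive architecture has $\mathbb E_{\mathcal H}\mathbb E_g\max_h\mathrm{acc}_h\ge0.85$. We may therefore fix a realization of $\mathcal H$ with
$$\mathbb E_g\max_{h\in\mathcal H}\mathrm{acc}_h(g)\ge0.84.\tag{6}$$
Both terms of the lower bound will follow from (6).

*The shot term.* Put $r=\beta a+\xi$ and $r'=\beta a'+\xi$. The triangle inequality in $L^2(\xi)$, followed by (1) and (2), gives
$$\big(\sqrt{f_c(a)}-\sqrt{f_c(a')}\big)^2\le L^2S\;\mathbb E\|\hat r-\hat r'\|^2\le L^2S\beta^2\|a-a'\|^2\;\mathbb E\frac1{\|r\|\|r'\|}.$$
A noncentral chi-squared variable stochastically dominates the central one, so $\mathbb E\|r\|^{-2}\le1/(D-2)$, and likewise for $r'$. By Cauchy–Schwarz, $\sqrt{f_c}$ is $\Lambda$-Lipschitz with $\Lambda=\beta L\sqrt{S/(D-2)}$.

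Now $\sqrt{\mathrm{acc}_h}$ is $K^{-1/2}$ times the Euclidean norm of the vector $(\sqrt{f_c(g_c)})_c$. It is therefore $\Lambda/\sqrt K$-Lipschitz in $g\in\mathbb R^{KD}$. Its mean is at most $K^{-1/2}$ by Jensen's inequality. Fact (F1) gives the accuracy ceiling
$$\mathbb E_g\max_h\sqrt{\mathrm{acc}_h}\le\frac1{\sqrt K}+8\gamma L\sqrt{\frac{2BS\ln2}{K(D-2)}}.\tag{7}$$
The left side is at least 0.84 by (6), and $K^{-1/2}<0.71$. Hence $B\ge\kappa KD/(\gamma^2L^2S)$.

*The class term.* By (F2), $\Phi^{-1}\circ f_c$ is $\beta$-Lipschitz or $f_c$ is constant. In either case $f_c$ is $\beta$-Lipschitz, so $\mathrm{acc}_h$ is $\beta/\sqrt K$-Lipschitz with mean at most $1/2$. Then (F1) and (6) give $B\ge\kappa K/\gamma^2$, which suffices for $K<16$.

For $K\ge16$, put $\tau=-\Phi^{-1}(K^{-1/2})$. The Gaussian tail estimate gives $\tau^2\ge\kappa\ln K$. Define
$$T(f)=\min\big\{1,\max\{0,\,1+\Phi^{-1}(f)/\tau\}\big\}.$$
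This equals 0 for $f\le K^{-1/2}$ and 1 for $f\ge1/2$, so
$$2f-1\le T(f)\le\sqrt Kf.$$
Let $F_h=K^{-1}\sum_cT(f_c(g_c))$. This function is $\beta/(\tau\sqrt K)$-Lipschitz and has mean at most $K^{-1/2}\le1/4$. By (6), $\mathbb E\max_hF_h\ge0.68$. Fact (F1) now yields
$$0.43\le\frac\beta\tau\sqrt{\frac{2B\ln2}K},$$
and so $B\ge\kappa K\gamma^{-2}\ln K$. Averaging the two bounds proves the claim. ∎

**Proof of the upper bound in (a).** Use SK-QTL with
$$m=\Big\lceil C_1\gamma^{-2}\Big(\ln K+\frac D{L^2S}\Big)\Big\rceil .$$
The hypotheses ensure $m\le D$ when $C$ is large relative to $C_1$. Given $G$, the heads are indexed by $V^K$, so $B\le4Km$.

Each $M_c$ is $6\sqrt{D/m}$-Lipschitz, and at most one $M_c$ is nonzero at any input. Between two inputs, at most two coordinates change, so the vector $(M_c)_c$ is $9\sqrt{D/m}$-Lipschitz. The unnormalized state has norm at least 1. By (2), the gain is at most $90\gamma^{-1}\sqrt{D/(mS)}$, which is at most $L$ when $C_1\ge8100$.

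When (4) holds, $M_y(x)\ge\gamma/2$ and all other $M_c(x)$ vanish. The head can then err only if every shot returns 0. This has probability at most $(1+25/S)^{-S}\le1/26$. Averaged over $G$ and the rounding, the error is at most $\mathrm{err}_\gamma(W)+0.05+1/26$. For each $G$, the best head does at least as well as the randomly rounded one. ∎

**Proof of (b).** This is the standard two-state discrimination argument. Give labels 1 and 2 to the equally likely inputs $(\pm\gamma,\sqrt{1-\gamma^2},0,\dots,0)$. The probe with $w_1=-w_2=(1,0,\dots,0)$ and all other weights zero has no margin error. By (1), the two $S$-copy states have trace distance at most $2\gamma L\sqrt S$. Every head therefore has accuracy at most $1/2+\gamma L\sqrt S<0.9$. ∎

**Proof of (c).** Take $m=\lceil C_1\gamma^{-2}(1+D/S)\ln K\rceil$, which is at most $D$ for large $C$. Take the $v_c$ from Lemma 4 and put $d_c=v_c-v_K$. If $m<k$, use only $m$ readout qubits and read $k$ as $m$ below.

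*Circuit.* Apply the untrained rotation $G$ to coordinates $1,\dots,D$ of (5). On the first $m$ coordinates, apply the rotation $O$ of Lemma 3 that carries all $d_c$ into the first $k$. Append $k$ qubits in state $|0\rangle$. With a fixed permutation, exchange $|j\rangle|0\rangle$ and $|0\rangle|e_j\rangle$ for $1\le j\le k$. Apply the phase $-i$ to the all-zero state and measure $Y$ on the appended qubits.

*One shot.* Write $a_0=1/\sqrt2$ and $a=(a_1,\dots,a_k)$, where $a_j=(O\Pi Gx)_j/\sqrt2$. Expanding in the $Y$ eigenbasis shows that the outcome $z\in\{\pm1\}^k$ has probability $2^{-k}\rho(z)$, with
$$\rho(z)=(a_0+a\cdot z)^2+1-a_0^2-\|a\|^2.$$
In particular, $\mathbb Ez_j=(O\Pi Gx)_j$.

For uniform signs, the fourth moment of $a_0+a\cdot z$ is at most $3(a_0^2+\|a\|^2)^2$. Thus $\rho$ has $L^2$ norm at most $\sqrt3$ under the uniform measure. For any unit vector $\alpha$, Cauchy–Schwarz and Hoeffding's inequality give
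$$\Pr[|\alpha\cdot z|>t]\le\sqrt3\,\big(2e^{-t^2/2}\big)^{1/2}=\sqrt6\,e^{-t^2/4}.$$
Every direction is therefore sub-Gaussian with a constant independent of $k$.

*Many shots.* By the sub-Gaussian Hoeffding inequality [20, Sec. 2.6], the mean $\bar z$ of $S$ shots satisfies
$$\Pr[|\alpha\cdot(\bar z-\mathbb Ez)|>t]\le2e^{-\kappa St^2}.$$
Use the scores $s_c=\sqrt{D/m}\sum_{j\le k}(Od_c)_j\bar z_j$, whose means are $d_c\cdot Ax$. Since $\|d_c\|\le6$, all scores lie within $\gamma/5$ of their means except with probability $2Ke^{-\kappa\gamma^2Sm/D}\le0.05$. On this event, (4) implies a correct prediction. The excess error is therefore at most 0.1. The architecture has at most $4Km$ bits and $Km$ angles. ∎

Theorem 2 separates the design families. For fixed $K$, the optimal amplitude-encoded head has $\Theta(\gamma^{-2}(1+D/S))$ bits, so model size and shots trade inversely until $S$ reaches the order of $D$. If $\gamma$ and $S$ are also fixed, amplitude encoding needs $\Omega(D)$ bits, whereas a head with a reducer of gain $\sqrt D$ needs $O(1)$.

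### C. Architectural Scaling Analysis

We next allow angles of unlimited precision.

**Theorem 3.** *Let $D\ge\max(5,K)$. Consider a fixed circuit layout with plain amplitude encoding, any number of ancillas, and $P$ trainable angles. Suppose its gate entries are polynomials in the sines and cosines of these angles, and that an affine readout receives $q$ exact expectation values of fixed observables. If the layout can reproduce every centered probe on all positive inputs, then*
$$P\ge k(D-1-q).$$

The gate condition covers Pauli, controlled, and plane rotations, after rescaling half-angles.

*Proof.* Each expectation value equals $x^TR_j(\theta)x$, where $R_j$ is real symmetric and polynomial in the sines and cosines. On unit inputs,
$$s_c-s_K=x^TQ_cx,\qquad Q_c=\sum_{j=1}^q\alpha_{cj}R_j(\theta)+b_cI.$$
Let $u$ be the normalized all-ones vector. Take linearly independent unit vectors $d_1,\dots,d_k\in u^\perp$, and a head that reproduces the probe $(d_1,\dots,d_k,0)$.

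Fix $c\le k$. Near $u$ there is an open set of positive vectors that meets $d_c^\perp$ and on which $d_{c'}\cdot x<0$ for all other $c'\le k$. On this set the probe predicts $c$ when $d_c\cdot x>0$ and $K$ when $d_c\cdot x<0$. So $x^TQ_cx$ is nonnegative on one side of the hyperplane and negative on the other. It is thus a nonzero quadratic form that vanishes on an open part of the hyperplane, and it factors as
$$x^TQ_cx=(d_c\cdot x)(\ell_c\cdot x),\qquad\ell_c\ne0.\tag{8}$$

It follows that $Q_c$ has rank 1 or 2. In particular $\alpha_c\neq0$, and we rescale (8) so that $\|\alpha_c\|=1$. Moreover, $-b_c$ is an eigenvalue of $\sum_j\alpha_{cj}R_j(\theta)$ with multiplicity at least $D-2>D/2$, and only one such eigenvalue can exist. Hence $(\theta,\alpha_c)$ determines $Q_c$. By unique factorization, at most four unit vectors $d_c$ are then possible.

Let $\mathcal Z$ be the set of
$$(\theta,\alpha,d)\in(\mathbb S^1)^P\times(\mathbb S^{q-1})^k\times(\mathbb S^{D-2})^k$$
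for which (8) holds for every $c$ with some $b_c$ and $\ell_c$. Here $\mathbb S^{D-2}$ is the unit sphere of $u^\perp$. This set is semialgebraic. Its projection to $(\theta,\alpha)$ has finite fibers, and its projection to $d$ contains all linearly independent tuples. Semialgebraic maps cannot increase dimension, and those with finite fibers preserve it [21]. Therefore
$$k(D-2)\le\dim\mathcal Z\le P+k(q-1).\qquad∎$$

For $q=k$, this bound equals the count in Theorem 1(b). In the benchmark's setting, $D=512$ and $q=k=9$, so **the minimum is exactly $9\cdot502=4{,}518$ angles**.

AE-CQTL has 81, 135, and 189 angles at depths 2, 4, and 6, which is $27(\text{depth}+1)$. It therefore cannot express all centered ten-class probes at any depth below 167.

**Corollary 1.** *Let $K,\gamma,D$ be as in Theorem 2. Take a fixed encoder of gain at most 1, followed by fixed gates and $P\ge1$ trainable gates $e^{-i\theta_jH_j}$, with $\|H_j\|\le1$ and $\theta_j\in[0,4\pi]$. Apply a real affine readout to the $S$-shot means of $q$ qubits. If this family is $\gamma$-competitive, then*
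$$(P+Kq^2)\ln(2KPS)\ge\kappa\,\frac K{\gamma^2}\Big(\ln K+\frac DS\Big).$$

*Proof.* Round each angle to a grid of step $0.01/(P\sqrt S)$. The output state moves by at most $0.01/\sqrt S$. By subadditivity of $\Delta^2$, the accuracy changes by at most 0.01. There are at most $(1300P\sqrt S)^P$ rounded circuits.

The sample means take at most $(S+1)^q$ values. A readout's decisions are therefore fixed by the signs of $N\le K^2(S+1)^q$ linear functions of its $K(q+1)$ weights. The face count for hyperplane arrangements bounds the number of sign patterns by $(2N+1)^{K(q+1)}$.

The rounded family thus has $O((P+Kq^2)\ln(2KPS))$ bits and still satisfies (6). The lower-bound proof of Theorem 2 applies. ∎

For an ansatz with $3n$ angles per layer, dividing the resulting bound on $P$ by $3n$ bounds the depth. When $P\ge Kq^2$, one prediction executes $PS=\Omega\big(KD/(\gamma^2\ln(2KPS))\big)$ trainable gates, however the budget is split between depth and shots.

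### D. Classical Baselines

The proof of the class term used only that $p(\cdot\mid x)$ is a probability vector. The bound $\Omega(K\gamma^{-2}\ln K)$ therefore also holds for classical heads and for quantum heads with exact expectation values. By Lemma 4, the classical rule $\arg\max_cv_c\cdot Ax$ attains it.

Under our criterion, no quantum architecture improves on the best classical one by more than a constant factor in bits. In the range of Theorem 2(a), parity is possible exactly when $L^2S=\Omega(D/\ln K)$.

### E. Scope: Clarifying the Claims

**Does the lower bound survive nonnegative features?** Yes, with different constants. Splitting $x$ into positive and negative parts, $x\mapsto(x_+,x_-)$, is 1-Lipschitz and preserves norms. The probe $(w_c,-w_c)/\sqrt2$ loses only a factor $\sqrt2$ in margin.

**Do the bounds predict accuracy on a particular dataset?** No. They are worst-case statements, and a small circuit may suffice for one task. The constants in Theorem 2 are not optimized, so it gives a scaling law and not a useful numerical bound at $D=512$. Theorems 1 and 3 have no hidden constants.

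**Which costs are not counted?** Untrained components are free in $B$ and $P$. These include state preparation, the matrix $G$, and the $O(n^2)$ elementary gates that implement each plane rotation [22]. The upper bounds assume noiseless gates.

**How are the heads trained?** A classical probe is fitted and then compiled by linear algebra and rounding. We make no claim about gradient descent on the circuit. In SK-QTL the classical reducer does essentially all of the classification. Its role is to show that the lower bound is tight.

**What remains open?** For amplitude encoding without a reducer, a factor of at most $O(\ln K)$ separates the two bounds when $S\ll D$.

### F. Final Insights

- **The ten-class deficit can be removed.** With one extra qubit and enough angles, amplitude encoding matches any affine classifier on the benchmark's features.
- **Small amplitude-encoded heads need many shots.** The product of bits and shots is $\Omega(KD/\gamma^2)$, a cost that exact simulation hides.
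- **Encoder gain should be reported.** It enters the frontier through $L^2S$, so equal shot budgets do not put heads with different reducers on equal terms.
- **Extra qubits do not evade the bound.** At fixed gain, Theorem 2 holds for every circuit width.

## VI. Conclusion

We determined, up to universal constants, how many trainable bits a finite-shot quantum head needs to compete with linear probes of a given margin. We also built an amplitude-encoded head that reproduces linear classifiers exactly, and proved its angle count optimal in the nine-qubit setting of [2]. These results give future benchmarks an absolute reference for cost. Natural next steps are to extend the frontier to nonlinear reference classifiers and to obtain upper bounds under hardware noise.
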